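\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=cyan]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lab}{Label}
\newcommand{\hX}{\widehat{X}}
\newcommand{\gp}[2]{\langle #1,#2\rangle}
\let\emptyset\varnothing

\title[A height function and linear connectivity of $\partial\widehat{X}$]{A Height Function for Right-Angled Coxeter Groups and Linear Connectivity of Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mu recently determined which right-angled Coxeter groups have a maximized hyperbolic space with nonempty connected Gromov boundary, and showed that this boundary is then linearly connected. We give a short proof of the whole theorem. It rests on a height function, defined by an elementary count in reduced words, which is Lipschitz on the maximized hyperbolic space. Under Mu's conditions its ascending links are connected, so a single self-map of the Cayley graph raises the height of every point. The iterates of this map converge to a continuous map into the boundary, which supplies the required paths. The proof uses no filters, no hierarchical structure, and no geodesic rays.
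\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{The main theorem}
Let $\Gamma$ be a finite simplicial graph, $W_\Gamma$ the right-angled Coxeter group it defines, and $X$ the Davis complex. A \emph{nontrivial join} in $\Gamma$ is an induced subgraph $\Lambda=\Lambda_0*\Lambda_1$ in which neither factor is a clique. It generates a direct product $W_\Lambda$ of two infinite groups, and such products are what prevent $W_\Gamma$ from being hyperbolic. Coning off all their cosets in $X^{(1)}$ gives a hyperbolic graph $\hX=\hX_\Gamma$, the \emph{maximized hyperbolic space} of Abbott--Behrstock--Durham \cite{ABD21}. In general $\hX$ is not locally finite and $\partial\hX$ is not compact.

The purpose of this paper is to give a simple proof of the following theorem of Mu.

\begin{thm}[{\cite[Theorem~1.1]{Mu26}}]\label{thm:main}
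For a finite simplicial graph $\Gamma$, the boundary $\partial\hX_\Gamma$ is nonempty and connected exactly when the following three conditions hold:
\begin{itemize}
\item[\textup{(a)}] $\Gamma$ is a connected graph other than a clique, and no clique separates it;
\item[\textup{(b)}] no nontrivial join separates $\Gamma$;
\item[\textup{(c)}] no nontrivial join contains the link of a vertex.
\end{itemize}
In that case $\partial\hX_\Gamma$ is linearly connected in every visual metric.
\end{thm}

Linear connectedness asks for a constant $L$ such that any two points at distance $\epsilon$ lie in a compact connected set of diameter at most $L\epsilon$. The sets we construct are paths.

We take as known the hyperbolicity of $\hX$, which the statement presupposes, and textbook facts about reduced words and hyperbolic spaces. These are listed in Section~\ref{sec:background}. Everything else is proved here.

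\subsection{Related work}\label{sec:related}

\emph{Fans and filters.}
Mihalik--Ruane--Tschantz \cite{MRT07} introduced fans and filters to prove local connectivity of visual boundaries of right-angled Coxeter groups. Cordes--Levcovitz \cite{CL25} adapted them to Morse boundaries; see also \cite{CKR26}. The proof of Theorem~\ref{thm:main} in \cite{Mu26} belongs to this line. It imports the bound on wide paths in the spanning tree of a filter, converts it into progress in $\hX$ by means of taut geodesics, and truncates the filter to connect points on spheres of $\hX$. It also constructs geodesic rays in $\hX$, using bounded geodesic image, hierarchy paths and the distance formula. Mu gives a second proof of connectedness, without the linear bound, based on \cite{CL25}.

From these papers we keep the local move, which replaces a vertex of a path by a chain of squares (compare \cite[Proposition~8.1]{Mu26}), and the idea of steering away from a join containing the tail of a word. The other steps above are not needed. Some of them, such as the existence of geodesic rays, are of independent interest, and we do not reprove them.

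\emph{Pushing paths outward.}
Obtaining paths in a boundary by repeatedly pushing paths away from a basepoint goes back to Bestvina--Mess \cite{BM91}. Criteria of this kind for linear connectedness of boundaries of hyperbolic graphs are due to Wright \cite{Wri24} and Long--Tan \cite{LT24}, and are phrased in terms of the distance to the basepoint. Our use of a height function and its ascending links is modeled on Bestvina--Brady Morse theory \cite{BB97}; see Brady--Meier \cite{BrM01} for link conditions governing connectivity at infinity of cube complexes.

\emph{Counting functions.}
Behrstock--Charney \cite{BC12} compared join length in a right-angled Artin group with a count of strongly separated walls. Genevois \cite{Gen19} and Cashen--Chu--Tao \cite{CCT26} define hyperbolic metrics by counting chains of walls, and the latter authors show that their metric is quasi-isometric to the coned-off Davis complex. Our height is a count of the same general kind. The new point is that it can be chosen so that almost every generator increases it in a single step.

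\subsection{Outline of the proof}
Call a set of generators \emph{small} if it is a clique or lies in a nontrivial join. Conditions (a)--(c) say that $\Gamma$ is not small and that no small set separates it.

The distance to the basepoint in $\hX$ is awkward to increase. It is a minimum over factorizations, so to show that it goes up one has to control all of them, and there can even be dead ends \cite[Section~6]{Mu26}. We replace it by a height $h$ which is a maximum over factorizations. To show that $h$ goes up, one factorization is enough. We prove two things about $h$:
\begin{enumerate}
\item at each $g\in W_\Gamma$, the generators that fail to increase $h$ form a small set;
\item $h$ is Lipschitz on $\hX$.
\end{enumerate}
By (2), a sequence with bounded steps and increasing height is a quasi-geodesic. By (1), such sequences exist whenever $\Gamma$ is not small. For the forward direction of the theorem, they provide boundary points on both sides of a small separating set.

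For the backward direction, (1) shows that the generators which increase $h$ at $g$ span a connected graph. This yields a continuous map $f\colon X^{(1)}\to X^{(1)}$ which moves points a bounded distance and raises their height. Its orbits are quasi-geodesics, and $F=\lim f^n$ is a continuous map $X^{(1)}\to\partial\hX$ sending each point into its own shadow. To join two boundary points, we apply $F$ to a bi-infinite path between them.

\subsection{Organization}
Section~\ref{sec:background} fixes notation and restates conditions (a)--(c). The height function is studied in Section~\ref{sec:height}. The forward direction of Theorem~\ref{thm:main} is proved in Section~\ref{sec:disconnected}. The maps $f$ and $F$ are built in Section~\ref{sec:push}, and Section~\ref{sec:linear} deduces linear connectedness.

\section{Background}\label{sec:background}

\subsection{Right-angled Coxeter groups}
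Let $V$ be the vertex set of $\Gamma$, and put
\[
N=\#V+1 .
\]
The group $W=W_\Gamma$ is generated by $V$, subject to $s^2=1$ for all $s$ and $st=ts$ for adjacent $s,t$. We identify subsets of $V$ with the subgraphs they induce, and count $\emptyset$ as a clique. For $A\subset V$, let $W_A$ be the subgroup generated by $A$, let $\lk(A)$ be the set of vertices adjacent to all of $A$, and let $\st(A)=A\cup\lk(A)$. We say that $A$ \emph{separates} $\Gamma$ if $V\setminus A$ has at least two components.

We write $|g|$ for word length and $\lab(w)$ for the set of generators occurring in a word $w$. Subwords consist of consecutive letters. A \emph{swap} exchanges two consecutive letters that are adjacent in $\Gamma$. The following facts can be found in \cite[Sections~1.4 and~2.4, Theorem~3.3.1]{BjB05}.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} (Tits) Any two reduced words for the same element are related by a sequence of swaps.
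\item\label{W2} For $g\in W$ and $s\in V$ we have $|gs|=|g|\pm1$.
\item\label{W3} Reduced words for elements of $W_A$ use only letters of $A$. Each coset $gW_A$ contains an element $m$ with $|mp|=|m|+|p|$ for all $p\in W_A$.
\end{enumerate}
Let $B(g)=\{s\in V:|gs|<|g|\}$.

\begin{lem}\label{lem:descent}
Let $w$ be a reduced word for $g$.
\begin{enumerate}
\item $B(g)$ is a clique, and $B(g)\subset\st(\lab(v))$ for every suffix $v$ of $w$.
\item If $s,t\notin B(g)$ are distinct, then $|gst|=|g|+2$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $s\in B(g)$ if and only if some reduced word for $g$ ends in $s$. By \ref{W1}, this happens if and only if $w$ has an occurrence of $s$ followed only by letters of $\lk(s)$. Of two such occurrences one follows the other, so $B(g)$ is a clique. Such an occurrence either lies in $v$ or precedes all of $v$, which gives the rest of (1). For (2), the same criterion applied to the reduced word $ws$ shows that $t\in B(gs)$ would imply $t\in B(g)$.
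\end{proof}

\subsection{Equivalent graph-theoretic conditions}

\begin{defn}
A subset of $V$ is \emph{small} if it is a clique or is contained in a nontrivial join. Otherwise it is \emph{large}. A word $w$ is small or large according as $\lab(w)$ is.
\end{defn}

Subsets of small sets are small. The next two lemmas are variants of \cite[Lemmas~2.8 and~2.14]{Mu26}; the second of those is attributed there to Mihalik.

\begin{lem}\label{lem:star}
Let $A$ be small.
\begin{enumerate}
\item If $A$ is not a clique, then $\st(A)$ is small.
\item If $K\subset\st(A)$ is a clique, then $A\cup K$ is small.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a nontrivial join $\Lambda_0*\Lambda_1$ containing $A$. Two non-adjacent vertices of $A$ must lie in the same factor, say $\Lambda_0$. Then $(A\cap\Lambda_0)*(\Lambda_1\cup\lk(A))$ is a nontrivial join containing $\st(A)$.

(2) If $A$ is a clique, so is $A\cup K$. Otherwise apply (1).
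\end{proof}

\begin{lem}\label{lem:conditions}
Conditions \textup{(a)--(c)} are together equivalent to the condition
\begin{equation}\tag{$\star$}\label{star}
V\text{ is large, and no small set separates }\Gamma .
\end{equation}
When they hold, $\lk(s)$ is large for every $s\in V$.
\end{lem}

\begin{proof}
Assume (a)--(c). If $\lk(s)$ were a clique, then $\st(s)$ would be a clique, hence different from $V$, and $\lk(s)$ would separate $\Gamma$. So by (c) every vertex link is large, and therefore $V$ is large. Let $A$ be small, and let $\Lambda\supset A$ be a clique or a nontrivial join. The graph $V\setminus\Lambda$ is connected by (a) and (b). Every vertex has a neighbor in it, because links are large. Hence $V\setminus A$ is connected.

Conversely, \eqref{star} clearly implies (a) and (b). If $\lk(s)$ were small, then $\st(s)$ would be small by Lemma~\ref{lem:star}(2), hence different from $V$, and $\lk(s)$ would separate $\Gamma$. This proves (c).
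\end{proof}

\subsection{The maximized hyperbolic space and its boundary}
Let $\Sigma=X^{(1)}$ be the Cayley graph of $W$, with one edge for each pair $\{g,gs\}$, $s\in V$.

\begin{defn}
The graph $\hX$ is obtained from $\Sigma$ by joining any two distinct, non-adjacent vertices that lie in a common coset $gW_\Lambda$, where $\Lambda$ is a nontrivial join. Its path metric is denoted by $d$, and its basepoint $o$ is the identity element.
\end{defn}

Allowing only maximal nontrivial joins, as in \cite{Mu26}, gives the same graph. A reduced word whose letters form a clique repeats no letter. Therefore
\begin{equation}\label{eq:small}
d(g,gp)\le N-1\qquad\text{whenever $A$ is small and $p\in W_A$.}
\end{equation}

The graph $\hX$ is Gromov hyperbolic, by \cite[Theorem~3.7]{ABD21} or by Genevois's cubical argument \cite[Theorem~1.4 and Proposition~1.6]{Gen21}. We write
\[
\gp{x}{y}=\tfrac12\bigl(d(o,x)+d(o,y)-d(x,y)\bigr)
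\]
for the Gromov product. It is $1$-Lipschitz in each variable and satisfies $\gp{x}{y}\le d(o,x)$. Points of $\partial\hX$ are represented by sequences of vertices with $\gp{x_i}{x_j}\to\infty$, and the product is extended to $\hX\cup\partial\hX$ as the infimum of $\liminf\gp{x_i}{y_j}$ over representing sequences. We use the following facts, none of which requires properness; see \cite[Section~5]{Vai05} and \cite[Theorem~III.H.1.7]{BH99}.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} There is $\delta\ge0$ such that $\gp{x}{z}\ge\min\{\gp{x}{y},\gp{y}{z}\}-\delta$ for all $x,y,z\in\hX\cup\partial\hX$.
\item\label{H2} A sequence $(x_n)$ in $\hX\cup\partial\hX$ converges to $\xi\in\partial\hX$ if and only if $\gp{x_n}{\xi}\to\infty$. Distinct boundary points have finite product.
\item\label{H3} (Morse lemma) A quasi-geodesic segment stays within bounded distance of any geodesic with the same endpoints. The bound depends only on $\delta$ and the quasi-geodesic constants.
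\end{enumerate}
A \emph{visual metric} is a metric $d_\infty$ on $\partial\hX$ for which there are $b>1$ and $\lambda\ge1$ with
\begin{equation}\label{eq:visual}
\lambda^{-1}b^{-\gp{\xi}{\eta}}\le d_\infty(\xi,\eta)\le\lambda b^{-\gp{\xi}{\eta}}\qquad\text{for all }\xi,\eta\in\partial\hX .
\end{equation}
Changing the basepoint affects only $\lambda$.

\begin{lem}\label{lem:path}
Any $x,y\in W$ are joined by an edge path in $\Sigma$ whose vertices $z$ all satisfy
\[
d(o,z)\ge\gp{z}{x}\ge\gp{x}{y}-1 .
\]
\end{lem}

\begin{proof}
Take a geodesic of $\hX$ from $x$ to $y$. Each of its edges outside $\Sigma$ has both endpoints in a coset $gW_\Lambda$ of diameter $1$; replace it by a path of $\Sigma$ in that coset. Every vertex $z$ of the resulting path is within $1$ of a vertex $z'$ of the geodesic, and
\[
2\gp{z'}{x}-2\gp{x}{y}=d(o,z')+d(z',y)-d(o,y)\ge0.\qedhere
\]
\end{proof}

\section{The height function}\label{sec:height}

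In this section $\Gamma$ is arbitrary.

\begin{defn}[Height]
A \emph{decomposition} of $g\in W$ is a reduced word for $g$ written in the form
\[
u_1\cdots u_k\,v,\qquad k\ge0,
\]
where the \emph{blocks} $u_1,\dots,u_k$ are large words and the \emph{tail} $v$ is any word, possibly empty. Its \emph{value} is $Nk+\#\lab(v)$. The \emph{height} $h(g)$ is the largest value of a decomposition of $g$, and a decomposition with this value is \emph{optimal}.
\end{defn}

Thus $h$ takes nonnegative integer values and vanishes only at $o$. Since $\#\lab(v)<N$, an optimal decomposition with $k$ blocks has $h(g)<N(k+1)$. Its tail is small, because turning a large tail into one more block would increase the value. Finally, if some reduced word for $g$ contains $k$ disjoint large subwords, then $h(g)\ge Nk$: the remaining letters can be absorbed into the blocks and the tail.

\subsection{Ascending directions}
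Let
\[
S(g)=\{s\in V: h(gs)\le h(g)\}
\]
be the set of generators that fail to raise the height at $g$. We think of $V\setminus S(g)$ as the ascending link of $g$.

\begin{lem}[Few generators fail to ascend]\label{lem:ascend}
Let $g\in W$.
\begin{enumerate}
\item If $|gs|>|g|$, then $h(gs)\ge h(g)$. Consequently $B(g)\subset S(g)$.
\item The set $S(g)$ is small.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u_1\cdots u_kv$ be an optimal decomposition of $g$, and let $A=\lab(v)$, a small set. If $s\notin B(g)$, then appending $s$ to the tail gives a decomposition of $gs$. Its value is $h(g)$ if $s\in A$, and $h(g)+1$ otherwise. This proves (1) and shows that $S(g)\subset A\cup B(g)$. By Lemma~\ref{lem:descent}(1), $B(g)$ is a clique in $\st(A)$. So $A\cup B(g)$ is small by Lemma~\ref{lem:star}(2).
\end{proof}

\subsection{Comparison with distance in $\hX$}
The next proof tracks an increasing family of label sets along a word, a device that also appears in \cite[Section~5.3]{Mu26}.

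\begin{lem}[The height is Lipschitz]\label{lem:lipschitz}
For all $g,g'\in W$ we have $|h(g)-h(g')|\le N^2\,d(g,g')$.
\end{lem}

\begin{proof}
We may assume that $g$ and $g'$ are adjacent in $\hX$. Then they lie in a coset $mW_\Lambda$, where $\Lambda$ is small and $m$ is as in \ref{W3}. Lemma~\ref{lem:ascend}(1) gives $h(m)\le h(g')$. By symmetry, it is therefore enough to prove $h(g)\le h(m)+N^2$.

Write $g=mp$ with $p\in W_\Lambda$. Concatenate a reduced word for $m$, colored black, with a reduced word for $p$, colored red. The result is reduced, so by \ref{W1} a sequence of swaps turns it into an optimal decomposition $u_1\cdots u_kv$ of $g$. Carry the colors along. The black letters still spell a reduced word for $m$, and the red letters a reduced word for $p$. Moreover, each red letter is adjacent in $\Gamma$ to every black letter on its right, because the two have been swapped. Let $R_i\subset\Lambda$ be the set of generators that occur in red in $u_1\cdots u_i$, with $R_0=\emptyset$.

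\begin{claim*}
If $u_i$ contains a red letter, then $R_i\ne R_{i-1}$.
\end{claim*}

Suppose that $R_i=R_{i-1}=R$. The red letters of $u_1\cdots u_i$ then spell a reduced word over $R$ in which some generator occurs twice, so $R$ is not a clique. By Lemma~\ref{lem:star}(1), $\st(R)$ is small. But the red letters of $u_i$ lie in $R$ and its black letters lie in $\lk(R)$. This contradicts the largeness of $u_i$ and proves the claim.

The sets $R_i$ increase with $i$, so at most $N-1$ blocks contain a red letter. The other blocks are disjoint large subwords of the black word. Hence $h(m)\ge N(k-N+1)$, and
\[
h(g)<N(k+1)\le h(m)+N^2.\qedhere
\]
\end{proof}

\begin{lem}[Descent to the basepoint]\label{lem:down}
For each $g\ne o$ in $W$ there is $g'\in W$ with $h(g')<h(g)$ and $d(g,g')\le N$.
\end{lem}

\begin{proof}
Let $w$ be a reduced word for $g$. If $w$ is small, take $g'=o$ and use \eqref{eq:small}. Otherwise write $w=w'u$, where $u$ is the shortest large suffix, and let $g'$ be the element represented by $w'$. The word $u$ is one letter followed by a small word, so $d(g,g')\le N$ by \eqref{eq:small}. If $u_1\cdots u_kv$ is an optimal decomposition of $g'$, then $u_1,\dots,u_k,vu$ are the blocks of a decomposition of $g$. Thus $h(g)\ge N(k+1)>h(g')$.
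\end{proof}

\subsection{Ascending sequences}
A sequence $(g_n)_{n\ge0}$ in $W$ is \emph{ascending} if $h(g_{n+1})>h(g_n)$ and $d(g_n,g_{n+1})\le N$ for all $n$.

\begin{prop}\label{prop:converge}
There is a constant $C=C(\Gamma)$ such that every ascending sequence $(g_n)$ converges to a point $\xi\in\partial\hX$, and
\[
\gp{g_n}{\xi}\ge d(o,g_n)-C\qquad\text{for all }n .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:down}, we may prepend finitely many terms and assume that $g_0=o$. Since $h$ is integer-valued, Lemma~\ref{lem:lipschitz} gives
\[
N^{-2}|i-j|\le d(g_i,g_j)\le N|i-j| .
\]
So the sequence is a quasi-geodesic with uniform constants. By \ref{H3}, there is $C_0=C_0(\Gamma)$ such that, for $i\le j$, the vertex $g_i$ is within $C_0$ of a point $z$ on a geodesic from $o$ to $g_j$. As $\gp{z}{g_j}=d(o,z)$, we obtain $\gp{g_i}{g_j}\ge d(o,g_i)-2C_0$. The right-hand side tends to infinity with $i$, so $(g_n)$ converges to some $\xi\in\partial\hX$. Letting $j\to\infty$ and using \ref{H1} and \ref{H2} gives the estimate with $C=2C_0+\delta$.
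\end{proof}

\section{Disconnectedness of the Gromov boundary}\label{sec:disconnected}

We can now prove the forward direction of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:disconnected}
If \eqref{star} fails, then $\partial\hX$ is empty or disconnected.
\end{prop}

\begin{proof}
If $V$ is small, then $\hX$ is bounded by \eqref{eq:small}, and its boundary is empty. Assume that $V$ is large and that a small set $A$ separates $\Gamma$. Write $V\setminus A=V_0\sqcup V_1$, where both parts are nonempty and no edge joins them.

Say that $g\in W\setminus W_A$ has \emph{type} $i$ if, in a reduced word for $g$, the first letter outside $A$ belongs to $V_i$. No swap exchanges a letter of $V_0$ with a letter of $V_1$, so the type is well defined by \ref{W1}. If $|gs|>|g|$, then $gs$ has the same type as $g$. Hence the type is constant along edge paths of $\Sigma$ that avoid $W_A$.

By \eqref{eq:small}, $W_A$ lies within $N-1$ of $o$. If $x,y\in W$ satisfy $\gp{x}{y}>N$, then the path of Lemma~\ref{lem:path} avoids $W_A$, so $x$ and $y$ have the same type. By \ref{H1}, all vertices whose product with a given $\xi\in\partial\hX$ is large enough share one type, which we call the type of $\xi$. By \ref{H1} again, two boundary points with $\gp{\xi}{\eta}>N+2\delta$ have the same type. So the type is a locally constant function on $\partial\hX$.

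Both types occur. Take $g_0\in V_i$, and define $g_{n+1}=g_nt_n$ for some $t_n\in V\setminus S(g_n)$. This is possible because $S(g_n)$ is small and $V$ is large. The sequence is ascending. Word length increases along it by Lemma~\ref{lem:ascend}(1), so all its terms have type $i$. By Proposition~\ref{prop:converge}, it converges to a boundary point of type $i$.
\end{proof}

\section{Pushing the Cayley graph to infinity}\label{sec:push}

In this section we assume \eqref{star}. In particular $N\ge3$. We regard $\Sigma$ as a topological graph. For $x\in\Sigma$, let $\bar x=x$ if $x$ is a vertex. Otherwise let $\bar x$ be the endpoint of smaller word length of the edge containing $x$.

\begin{prop}[Raising the height]\label{prop:push}
There is a continuous map $f\colon\Sigma\to\Sigma$ such that, for all $x\in\Sigma$,
\[
h\bigl(\overline{f(x)}\bigr)>h(\bar x)\qquad\text{and}\qquad d\bigl(\bar x,\overline{f(x)}\bigr)\le3 .
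\]
\end{prop}

\begin{proof}
For each vertex $g$, choose $t_g\in V\setminus S(g)$ and set $f(g)=gt_g$.

Now consider an edge $\{g,gs\}$ with $|gs|>|g|$. Call a vertex \emph{high} if its height exceeds $h(g)$ and its distance from $g$ in $\Sigma$ is at most $3$. It suffices to join $f(g)$ to $f(gs)$ by an edge path of $\Sigma$ with high vertices, since we can then define $f$ on the edge by traversing that path.

For $a\in\{g,gs\}$, let
\[
U(a)=\{t\in V\setminus B(a): h(at)>h(g)\}.
\]
By Lemma~\ref{lem:ascend}(1), we have $h(a)\ge h(g)$ and $B(a)\subset S(a)$, so $U(a)\supset V\setminus S(a)$. Thus $t_a\in U(a)$, and $V\setminus U(a)$ is small by Lemma~\ref{lem:ascend}(2). By \eqref{star}, the graph $U(a)$ is connected.

If $t,t'\in U(a)$ are adjacent, then $|att'|=|a|+2$ by Lemma~\ref{lem:descent}(2), so $h(att')\ge h(at)>h(g)$. Hence
\[
at,\quad att'=at't,\quad at'
\]
is an edge path with high vertices. As $U(a)$ is connected, $f(a)=at_a$ is joined by such a path to $at$ for every $t\in U(a)$.

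It remains to pass from $a=g$ to $a=gs$. The set $\lk(s)$ is large by Lemma~\ref{lem:conditions}, so we can choose $t\in\lk(s)\setminus S(g)$. Then $t\in U(g)$. Lemma~\ref{lem:descent}(2) gives $|gst|=|g|+2$, and $h(gst)=h(gts)\ge h(gt)>h(g)$. So $t\in U(gs)$ as well. The vertices $gt$ and $gst=gts$ span an edge, which completes the path.
\end{proof}

\begin{prop}[The limit map]\label{prop:limit}
There is a continuous map $F\colon\Sigma\to\partial\hX$ such that
\[
\gp{F(x)}{\bar x}\ge d(o,\bar x)-C\qquad\text{for all }x\in\Sigma,
\]
where $C$ is the constant of Proposition~\ref{prop:converge}.
\end{prop}

\begin{proof}
For $x\in\Sigma$, put $x_n=\overline{f^n(x)}$. This sequence is ascending by Proposition~\ref{prop:push}; let $F(x)$ be its limit. Proposition~\ref{prop:converge} gives
\[
\gp{F(x)}{x_n}\ge d(o,x_n)-C\qquad\text{for all }n,
\]
and the case $n=0$ is the required estimate.

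To prove continuity, fix $x$ and $n$. Since $f^n$ is continuous, for all $y$ near $x$ the points $f^n(x)$ and $f^n(y)$ lie on a common closed edge, so $d(x_n,y_n)\le1$. Applying \ref{H1} twice, along $F(x),x_n,y_n,F(y)$, we find that for these $y$
\[
\gp{F(x)}{F(y)}\ge d(o,x_n)-C-1-2\delta .
\]
As $d(o,x_n)\to\infty$, the map $F$ is continuous at $x$.
\end{proof}

\section{Linear connectedness of the Gromov boundary}\label{sec:linear}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If one of (a)--(c) fails, then $\partial\hX$ is empty or disconnected, by Lemma~\ref{lem:conditions} and Proposition~\ref{prop:disconnected}. Assume that (a)--(c) hold, and let $F$ be the map of Proposition~\ref{prop:limit}. Its existence shows that $\partial\hX$ is nonempty.

Let $\xi\ne\eta$ be boundary points, and put $r=\gp{\xi}{\eta}$. Choose vertices $x_n$, $n\in\mathbb Z$, which converge to $\xi$ as $n\to+\infty$ and to $\eta$ as $n\to-\infty$. By \ref{H2}, we may arrange that $\gp{x_n}{\xi}\ge r$ for $n>0$ and $\gp{x_n}{\eta}\ge r$ for $n\le0$. Then \ref{H1} gives
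\begin{equation}\label{eq:near}
\gp{x_n}{\xi}\ge r-\delta\qquad\text{for all }n\in\mathbb Z .
\end{equation}
Let $c\colon\mathbb R\to\Sigma$ traverse, on each interval $[n,n+1]$, the path from $x_n$ to $x_{n+1}$ provided by Lemma~\ref{lem:path}. Set $\gamma=F\circ c$, a continuous map $\mathbb R\to\partial\hX$.

We claim that, for $\zeta\in\partial\hX$ and $t\in[n,n+1]$,
\begin{equation}\label{eq:key}
\gp{\gamma(t)}{\zeta}\ge\min\{\gp{x_n}{\zeta},\gp{x_{n+1}}{\zeta}\}-C-3\delta-1 .
\end{equation}
Denote the minimum by $\mu$, and let $z=\overline{c(t)}$. By \ref{H1}, $\gp{x_n}{x_{n+1}}\ge\mu-\delta$. Lemma~\ref{lem:path} and Proposition~\ref{prop:limit} now give
\[
\gp{z}{x_n}\ge\mu-\delta-1,\qquad \gp{\gamma(t)}{z}\ge d(o,z)-C\ge\mu-\delta-1-C .
\]
Applying \ref{H1} twice, along $\gamma(t),z,x_n,\zeta$, proves \eqref{eq:key}.

Taking $\zeta=\xi$ and $\zeta=\eta$ in \eqref{eq:key} shows that $\gamma(t)\to\xi$ as $t\to+\infty$ and $\gamma(t)\to\eta$ as $t\to-\infty$. So $\gamma$ extends to a path $[-\infty,+\infty]\to\partial\hX$ from $\eta$ to $\xi$, and $\partial\hX$ is connected. By \eqref{eq:near} and \eqref{eq:key}, every point $\omega$ of this path satisfies $\gp{\omega}{\xi}\ge r-C-4\delta-1$. For a visual metric as in \eqref{eq:visual}, the path therefore has diameter at most
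\[
2\lambda\, b^{-r+C+4\delta+1}\le 2\lambda^2\,b^{\,C+4\delta+1}\,d_\infty(\xi,\eta).
\]
The constant does not depend on $\xi$ or $\eta$, so $\partial\hX$ is linearly connected.
\end{proof}

\end{document}
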